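# Fourth-Order Asymptotics of Channel Coding: The Exact Constant Term for Binary-Input Channels With Four or More Outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest size of a block code, up to a factor $1+o(1)$, for almost every binary-input discrete memoryless channel with at least four outputs. No symmetry is assumed, the noise level is arbitrary, and the error probability may be fixed or may tend to zero or one polynomially in the blocklength. A suitable random code turns out to be optimal through the constant term. The main ingredient is a converse that improves on the hypothesis-testing bound by Euler's constant $\gamma$. It shows that, in any good code, the most likely codewords given the output are either nearly identical or asymptotically independent. For arbitrary finite alphabets, under a regularity condition, we also find the exact channel skewness and, in the nonlattice case, locate the constant term within $\gamma$ nats.

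## I. Introduction

Let $M^*(n,\varepsilon)$ be the largest number of messages that can be sent in $n$ uses of a discrete memoryless channel (DMC) with average error probability at most $\varepsilon$. For nonsingular channels of positive dispersion, the work of Strassen [2], Hayashi [3], Polyanskiy, Poor, and Verdú [4], Polyanskiy [5], and Tomamichel and Tan [6] gives

$$
\log M^*(n,\varepsilon)=nC-\sqrt{nV}\,t+\tfrac12\log n+O(1),\qquad t=\Phi^{-1}(1-\varepsilon), \tag{1}
$$

where $C$ is the capacity and $V$ is the dispersion. Thus $M^*$ is known up to a constant factor.

More is known in lossless compression, where the optimal code is explicit. Strassen [2] found the constant term. Sakai, Yavas, and Tan [1] obtained an expansion for polynomially small error or success probabilities and deduced from it the third-order term of variable-length compression. They proposed the corresponding channel coding problem as future work.

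For channels, Moulin [7] bounded the $O(1)$ term in (1) between $\underline S t^2+\underline B$ and $\overline S t^2+\overline B$. Yavas, Kostina, and Effros [8] extended the bounds on the coefficient of $t^2$, which they call the *channel skewness*, to moderate deviations. In general $\underline S<\overline S$, and $\overline B-\underline B$ is at least one nat. Closing the latter gap requires deciding whether a carefully designed code can hold a constant factor more messages than a random code.

### A. Contributions of This Study

For almost every binary-input DMC with four or more outputs, we show that it cannot. We prove that

$$
\log M^*(n,\varepsilon)=nC-\sqrt{nV}\,t+\tfrac12\log n+St^2+B-\gamma+o(1), \tag{2}
$$

with explicit $S$ and $B$ and with $\gamma=0.5772\ldots$, throughout the range of error probabilities used in [1]. To our knowledge, the literature contains no exact constant term for a nonsingular DMC.

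For regular DMCs with arbitrary finite alphabets, we prove (2) with an $O(1)$ remainder that is uniform in $\varepsilon$. This identifies the channel skewness, which in general differs from both earlier bounds. For nonlattice channels, the remainder lies in $[0,\gamma]$ up to $o(1)$, an interval shorter than $0.84$ bits.

Our exact result does not cover the binary symmetric channel. Section VII explains the obstacle.

### B. Related Works

*1) Hypothesis-testing converses.* The upper bounds in [6]–[8] rest on the meta-converse [4]. We use its linear-programming form, due to Matthews [9]. Exact expressions for the error probability in terms of a binary test appear in [10]. Our new step is a sharp lower bound, valid for all codes, on the term that the meta-converse discards.

*2) Exact asymptotics of random codes.* Honda [11] evaluated the random-coding error probability at fixed rates up to a factor $1+o(1)$. Moulin [7] perturbed the input distribution by $O(n^{-1/2})$. We use that perturbation and add a random one, drawn separately for each codeword.

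*3) Partial coverings.* Whether equal balls can overlap less than randomly placed ones is a question that goes back to Erdős, Few, and Rogers [12]. Hoehner and Kur [13] proved that random placement is asymptotically optimal for $e^{o(\sqrt n)}$ antipodal spherical caps, using Šidák's Gaussian inequality. We need an inequality of this kind for exponentially many sets in a discrete space.

*4) Competing particle systems.* We view the likelihoods of the codewords as a point process that is stationary under random multiplications. Such processes were studied by Liggett [14] and by Ruzmaikina and Aizenman [15] for independent increments. Arguin and Aizenman [16] treated correlated increments under stronger invariance assumptions. We borrow this viewpoint but not their classification theorems, since independence of the increments is what we have to prove.

### C. Paper Organization

Section II fixes notation, and Section III states the results. Section IV derives them from four lemmas. Section V proves the new converse, and Section VI carries out the moderate deviations calculations. Section VII concludes.

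## II. Preliminaries

### A. Discrete Memoryless Channels

Logarithms are natural. Let $W:\mathcal X\to\mathcal Y$ be a DMC with finite alphabets, capacity $C>0$, and no unreachable outputs. Let $Q$ be its capacity-achieving output distribution, and put

$$
W_x=W(\cdot|x),\qquad \imath(x;y)=\log\frac{W(y|x)}{Q(y)},\qquad \mathcal X^*=\{x:D(W_x\|Q)=C\}.
$$

**Definition 1.** The channel is *regular* if the rows $W_x$, $x\in\mathcal X^*$, are linearly independent, the unique capacity-achieving input distribution $P$ has support $\mathcal X^*$, and $\mathbb E[\operatorname{Var}(\imath(X;Y)\mid Y)]>0$ under $P\times W$.

A regular channel is *nonlattice* if each of the two families

$$
\{\imath(x;y)-\imath(x;y')\},\qquad \{\imath(x;y)-\imath(x';y)\},
$$

formed from points in the support of $P\times W$, generates a dense subgroup of $\mathbb R$.

**Definition 2.** The channel is *multilevel* if $\mathcal X=\{0,1\}$, all entries of $W$ are positive, and $W(y|1)/W(y|0)$ takes at least four distinct values.

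**Remark 1.** Multilevel channels are regular. For binary input and $|\mathcal Y|\ge4$, Lebesgue-almost every channel is multilevel and nonlattice, because the exceptions lie in countably many zero sets of nonzero analytic functions.

For a regular channel, let $V$ and $V_3$ be the second and third central moments of $\imath(X;Y)$ under $P\times W$, and let $V_x=\operatorname{Var}(\imath(x;Y)\mid X=x)$.

Let $\mathcal H$ be the space of functions on $\mathcal Y$ with $Q$-mean zero, with the inner product of $L^2(Q)$. The vector $g(y)=\mathbf 1_y/Q(y)-1$ satisfies $\langle g(y),h\rangle=h(y)$ for $h\in\mathcal H$. For $k:\mathcal X\to\mathbb R$ with zero sum, put

$$
\bar k=\sum_xk(x)W_x/Q\in\mathcal H .
$$

The vectors $\bar k$ with $k$ supported on $\mathcal X^*$ form a subspace $\mathcal L$. Define $d\in\mathcal H$ and $b\in\mathcal L$ by

$$
d(y)=\frac{\mathbb E[\imath(X;Y)\mid Y=y]-C}{\sqrt V},\qquad
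\langle b,\bar k\rangle=\frac{\sum_xk(x)V_x}{2\sqrt V}\quad(\operatorname{supp}k\subset\mathcal X^*).
$$

Write $d=d_\parallel+d_\perp$ with $d_\parallel\in\mathcal L$ and $d_\perp\perp\mathcal L$. Put $\eta=\|d\|^2$ and $\eta_\perp=\|d_\perp\|^2$. Regularity gives $\eta<1$. The constants in (2) are

$$
S=\frac{V_3}{6V}+\frac{1-\eta}{2}+\frac12\|b-d_\parallel\|^2, \tag{3}
$$

$$
B=\frac12\log(2\pi V)-\frac{V_3}{6V}-\kappa,\qquad
\kappa=-\frac12\log(1-\eta_\perp)-\frac{\eta_\perp(1-\eta)}{2(1-\eta_\perp)}. \tag{4}
$$

### B. Gaussian Distributions

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. On $\mathcal H$, define

$$
\Sigma=I-dd^{\top}+\frac{d_\parallel d_\parallel^{\top}}{1-\eta_\perp},\qquad
\phi_0=\log\frac{\mathrm d\mathcal N(0,\Sigma)}{\mathrm d\mathcal N(0,I)} .
$$

**Lemma 1.** If $G$ is a random vector in $\mathcal H$ and the range of $\mathbb E[GG^\top]-\Sigma$ lies in $\mathcal L$, then $\mathbb E\phi_0(G)=\kappa$.

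*Proof.* Decompose $\Sigma$ along $\mathcal L\oplus\mathcal L^\perp$. Its second diagonal block is $I-d_\perp d_\perp^\top$, and the Schur complement of this block is the identity on $\mathcal L$. Hence $\det\Sigma=1-\eta_\perp$, and the quadratic form $\Sigma^{-1}-I$ vanishes on $\mathcal L$. Therefore

$$
\mathbb E\phi_0(G)=\tfrac12[\operatorname{tr}(\Sigma-I)-\log\det\Sigma]=\kappa. \qquad\blacksquare
$$

### C. Asymptotic Notations

Fix $r>0$. The error probability $\varepsilon=\varepsilon_n$ is any sequence that eventually satisfies

$$
n^{-r}\le\varepsilon\le1-n^{-r}. \tag{5}
$$

Since the sequence is arbitrary, our estimates are uniform over (5). Put

$$
t=\Phi^{-1}(1-\varepsilon),\qquad f=\frac{\varphi(t)}{\sqrt{nV}},\qquad
\Lambda_n=nC-\sqrt{nV}\,t+\tfrac12\log n+St^2+B.
$$

Then $t=O(\sqrt{\log n})$, $f\ge n^{-r-1}$ for large $n$, and $f=o(\min\{\varepsilon,1-\varepsilon\})$.

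## III. Channel Coding

### A. Bounds on the Constant Term—Revisited

An $(n,M,\varepsilon)$-code consists of codewords $x_1,\dots,x_M\in\mathcal X^n$ and a decoder whose error probability, for a uniform message, is at most $\varepsilon$. The largest possible $M$ is $M^*(n,\varepsilon)$. We recall the known bounds for comparison only, including the sign correction made in [8].

**Theorem 1 (Moulin [7]).** For a regular nonlattice channel and fixed $\varepsilon\in(0,1)$, the $O(1)$ term in (1) lies between $\underline St^2+\underline B+o(1)$ and $\overline St^2+\overline B+o(1)$. In our notation,

$$
\underline S=S-\frac{\eta(1-\eta)}{2(1+\eta)},\qquad \overline S=S+\frac{\eta_\perp}{2},\qquad
\overline B=B+\kappa,\qquad \underline B=\overline B+\tfrac12\log(1-\eta^2)-1 .
$$

### B. Main Results—Higher-Order Asymptotics of Channel Coding

**Theorem 2.** For every multilevel nonlattice channel, uniformly over (5),

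$$
\log M^*(n,\varepsilon)=nC-\sqrt{nV}\,t+\tfrac12\log n+St^2+B-\gamma+o(1). \tag{6}
$$

**Theorem 3.** For every regular channel, uniformly over (5),

$$
\log M^*(n,\varepsilon)=\Lambda_n+O(1).
$$

In particular, the channel skewness equals $S$. If the channel is also nonlattice, then

$$
\Lambda_n-\gamma+o(1)\le\log M^*(n,\varepsilon)\le\Lambda_n+o(1).
$$

**Remark 2.** For a binary-input output-symmetric channel, $b=d_\parallel=0$, and (6) reads

$$
\log M^*=nC-\sqrt{nV}\,t+\tfrac12\log\big(2\pi nV(1-\eta)\big)+\Big(\frac{V_3}{6V}+\frac{1-\eta}2\Big)(t^2-1)+\frac12-\gamma+o(1).
$$

We outline the converse in Theorem 2. The normalized likelihoods of a good code converge to a random system of weighted particles. Changing one output symbol multiplies the weights by random factors and preserves the law of the system.

The total weight of the particles correlated with a given one is finite, and it is an affine function of the posterior probability attached to the changed symbol. Its logarithmic derivative produces a concave function. Stationarity forces this function to have the same average on the three intervals cut out by four output levels, so it is constant.

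It follows that two particles have either identical or independent increments, and we strengthen this to joint independence. The probability that no weight exceeds a given level is then at least its Poisson value. Integrating over the level produces $\gamma$.

## IV. Proofs of Theorems 2 and 3

### A. The Term Discarded by the Meta-Converse

Fix a code and a function $\tau:\mathcal Y^n\to(0,\infty)$. Define

$$
T=\sum_y\tau(y),\qquad \mathsf Q=\tau/T,\qquad A_\tau(x)=\sum_y\min\{W^n(y|x),\tau(y)\}.
$$

The *weight* of message $m$ at output $y$ is $u_m=W^n(y|x_m)/\tau(y)$. Let $N(v)$ count the weights larger than $v$, and put

$$
\Delta=\int_0^1\mathbf 1\{N(v)=0\}\,\mathrm dv+\int_1^\infty(N(v)-1)_+\,\mathrm dv\ \ge0 . \tag{7}
$$

**Lemma 2.** The error probability of maximum-likelihood decoding equals

$$
\frac1M\sum_mA_\tau(x_m)-\frac TM\big(1-\mathbb E_{\mathsf Q}\Delta\big).
$$

*Proof.* The error probability is $(T/M)\,\mathbb E_{\mathsf Q}[\sum_mu_m-\max_mu_m]$. Moreover,

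$$
\sum_mu_m-\max_mu_m=\int_0^\infty(N(v)-1)_+\,\mathrm dv=\sum_m\min\{u_m,1\}-1+\Delta. \qquad\blacksquare
$$

Dropping $\Delta$ gives the meta-converse. Call a sequence $\tau_n$ *admissible* if $\mathsf Q_n$ is permutation invariant and, for every fixed $k$ and $z\in\mathcal Y^k$,

$$
\mathsf Q_n(Y^k=z\mid Y_{k+1}^n)\to Q^k(z)\quad\text{in }\mathsf Q_n\text{-probability}. \tag{8}
$$

**Lemma 3.** Let $W$ be multilevel and nonlattice, and let $\tau_n$ be admissible. Every sequence of codes with $M_n/T_n\le e^{o(n)}$ satisfies

$$
\liminf_{n\to\infty}\mathbb E_{\mathsf Q_n}\Delta\ge1-e^{-\gamma}.
$$

*Proof.* See Section V. ∎

### B. Evaluation of the Bounds

**Lemma 4.** For a regular channel, there are functions $\tau_n$ with $T_n=O(fe^{\Lambda_n})$ and $\min_xA_{\tau_n}(x)\ge\varepsilon+f$ for large $n$. If the channel is nonlattice, then for each $\delta\in(0,1)$ there is an admissible sequence such that, for large $n$,

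$$
T_n\le(1+\delta)fe^{\Lambda_n},\qquad \min_xA_{\tau_n}(x)\ge\varepsilon+(1-\delta)f .
$$

*Proof.* See Section VI-B. ∎

**Lemma 5.** For a regular channel, $\log M^*(n,\varepsilon)\ge\Lambda_n-O(1)$. If the channel is nonlattice, then $\log M^*(n,\varepsilon)\ge\Lambda_n-\gamma-o(1)$.

*Proof.* See Section VI-C. ∎

We can now prove both theorems. Lemma 5 gives all the lower bounds. Lemma 2 and the first part of Lemma 4 give $M^*=O(e^{\Lambda_n})$. In the nonlattice case, an optimal code satisfies

$$
(1-\delta)f\le\frac{T_n}{M^*}\big(1-\mathbb E_{\mathsf Q_n}\Delta\big),
\qquad\text{and hence}\qquad
M^*\le\frac{1+\delta}{1-\delta}\,e^{\Lambda_n}\big(1-\mathbb E_{\mathsf Q_n}\Delta\big).
$$

Since $\Delta\ge0$ and $\delta$ is arbitrary, Theorem 3 follows. The first inequality also shows that $M^*/T_n$ grows at most polynomially. For a multilevel channel, Lemma 3 therefore bounds the last factor by $e^{-\gamma}+o(1)$, which proves Theorem 2. ∎

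## V. The Most Likely Codewords of a Good Code

This section proves Lemma 3. We may assume that its lower limit is finite. Write $\pi_y(x)=P(x)W(y|x)/Q(y)$. Fix outputs $y_1,\dots,y_4$ whose posteriors $p_j=\pi_{y_j}(1)$ satisfy

$$
0<p_1<p_2<p_3<p_4<1 .
$$

### A. A Stationary Particle System

A *state* $\omega$ consists of:

- a countable set of particles $c$, with weights $u_c\in(0,\infty)$, of which finitely many exceed any positive level;
- for each $y\in\mathcal Y$, a probability measure $\mu_y$ on binary vectors $X=(X_c)_c$.

Particles represent codewords, and $\mu_y$ represents a random column of the codebook among the positions where $y$ was received. All functions of a state below are measurable and unchanged by renaming particles. We define $N(v)$ and $\Delta$ as in (7).

Let $\omega^{X,y,y'}$ be the state with the same measures and with weights

$$
u_c\,\frac{\pi_{y'}(X_c)}{\pi_y(X_c)} .
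$$

Fix $\beta$ such that all these multipliers lie in $[e^{-\beta},e^\beta]$.

**Lemma 6.** There is a random state with the following properties.

1. Almost surely, $\mu_y(X_c=x)=\pi_y(x)$ for all $c,x,y$.
2. For all $y,y'$ and all $F\ge0$,
$$
\mathbb E\int F(\omega^{X,y,y'},X)\,\mu_y(\mathrm dX)=\mathbb E\int F(\omega,X)\,\mu_{y'}(\mathrm dX). \tag{9}
$$
3. $\mathbb E\Delta\le\liminf_n\mathbb E_{\mathsf Q_n}\Delta$.

*Proof.* See Appendix A. ∎

Define a $\sigma$-finite measure on states with a marked particle by

$$
\int F\,\mathrm d\mathsf m=\mathbb E\sum_cu_cF(\omega,c).
$$

The *move* $(x,y,y')$ draws $X$ from $\mu_y(\cdot\mid X_c=x)$ and replaces $(\omega,c)$ by $(\omega^{X,y,y'},c)$. Apply (9) to $\sum_cu_c\mathbf 1\{X_c=x\}F(\omega,c,X)/\pi_{y'}(x)$. This shows that

$$
(\omega,c,X)\mapsto(\omega^{X,y,y'},c,X)\quad\text{sends}\quad
\mathsf m\otimes\mu_y(\cdot\mid X_c=x)\quad\text{to}\quad\mathsf m\otimes\mu_{y'}(\cdot\mid X_c=x). \tag{10}
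$$

Thus each move preserves $\mathsf m$, and it adds the constant $\xi=\imath(x;y')-\imath(x;y)$ to $\log u_c$.

These constants generate a dense group. Also $\mathbb EN(2)\le1+\mathbb E\Delta<\infty$. The distribution of $\log u_c$ under $\mathsf m$ is therefore locally finite and translation invariant. It equals $\lambda$ times Lebesgue measure for some $\lambda\in[0,\infty)$, so

$$
\mathbb EN(v)=\lambda/v . \tag{11}
$$

The same conclusion holds, with a possibly smaller constant, after restricting $\mathsf m$ to any set that the moves preserve.

The total weight in $[e^{-j},1]$ has mean $\lambda j$. By Markov's inequality and the Borel–Cantelli lemma, almost every state belongs, for some integer $R$, to

$$
\mathcal T_R=\Big\{\omega:\ \sum_cu_c\mathbf 1\{u_c\ge e^{-j}\}\le R(j+1)^3\ \text{ for all integers }j\ge0\Big\}. \tag{12}
$$

Let $\rho_y(c,c')$ be the correlation coefficient of $X_c$ and $X_{c'}$ under $\mu_y$. Moves do not change it. Since the two variables are binary and have the same law, the move $(x,y,y')$ multiplies $u_{c'}$ by a factor with mean

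$$
1+\rho_y(c,c')\,(e^\xi-1). \tag{13}
$$

### B. Correlated Particles Have Finite Total Weight

**Lemma 7.** Fix $y\in\mathcal Y$, $\delta>0$, and $s\in\{-1,1\}$. Put

$$
\mathcal B(c)=\{c'\ne c:s\rho_y(c,c')\ge\delta\},\qquad Z=\sum_{c'\in\mathcal B(c)}u_{c'} .
$$

Almost surely, $Z<\infty$ for every $c$. Moreover, $\int Ze^{-Z}\,\mathrm d\mathsf m<\infty$.

*Proof.* Choose $y'$ with $\pi_{y'}\ne\pi_y$, and then choose $x$ so that $s\xi<0$. By (13), the move $(x,y,y')$ multiplies each weight in $\mathcal B(c)$ by a factor with mean at most a constant $\vartheta\in(0,1)$. Repeat this move independently, and consider

$$
\mathcal A=\{(\omega,c):\omega\in\mathcal T_R,\ u_{c'}\ge1/R\text{ for some }c'\in\mathcal B(c)\}.
$$

A particle can have weight at least $1/R$ after $k$ moves only if its initial weight is at least $e^{-\beta k}/R$. For a chain started in $\mathcal A$, Markov's inequality and (12) therefore bound the probability of being in $\mathcal A$ at time $k$ by $O((k+1)^3\vartheta^k)$, uniformly in the starting point. By the Markov property at the first visit, the expected number of visits to $\mathcal A$ from any starting point is at most a constant $K_R$.

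Start the chain from $\mathsf m$ restricted to $\{\log u_c\in I\}$, where $I$ is a half-open interval of length $|\xi|$. At time $k$, its distribution is $\mathsf m$ restricted to $\{\log u_c\in I+k\xi\}$. Hence

$$
\mathsf m\Big(\mathcal A\cap\Big\{\log u_c\in\bigcup_{k\ge0}(I+k\xi)\Big\}\Big)\le K_R\lambda|\xi| .
$$

Letting these half-lines increase to $\mathbb R$ gives $\mathsf m(\mathcal A)<\infty$.

The relation $c'\in\mathcal B(c)$ is symmetric. On $\mathcal T_R$, the number of weights at least $1/R$ is bounded by a constant $K_R'$. Consequently,

$$
\mathbb E\Big[\mathbf 1_{\mathcal T_R}\sum_{c':\,u_{c'}\ge1/R}\ \sum_{c\in\mathcal B(c')}u_c\Big]\le K_R'\,\mathsf m(\mathcal A)<\infty .
$$

Letting $R\to\infty$ proves the first assertion.

By Jensen's inequality, one move decreases $1-e^{-Z}$ in expectation by at least

$$
e^{-\vartheta Z}-e^{-Z}\ge(1-\vartheta)Ze^{-Z}.
$$

Integrate over $\{|\log u_c|\le L\}$. The move preserves $\mathsf m$ and translates this window by $\xi$, so the integrated decrease is at most $\lambda|\xi|$. Letting $L\to\infty$ proves the second assertion. ∎

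### C. Correlations Are Zero or One

Write $\rho_j=\rho_{y_j}$. Let $\mathcal B(c)$ be a set of particles other than $c$, specified by their correlations with $c$, and suppose that its total weight $Z$ is finite.

Draw $X$ from $\mu_{y_1}(\cdot\mid X_c=1)$ and define

$$
Z(p)=pZ_1+(1-p)Z_0,\qquad
Z_x=\frac1{\pi_{y_1}(x)}\sum_{c'\in\mathcal B(c)}u_{c'}\mathbf 1\{X_{c'}=x\}. \tag{14}
$$

Then $Z(p_j)$ is the total weight of $\mathcal B(c)$ after the move $(1,y_1,y_j)$. This move translates $\log u_c$ by $\xi_j=\log(p_j/p_1)$.

We have $\mu_{y_j}(X_{c'}=0\mid X_c=1)=(1-p_j)(1-\rho_j(c,c'))$. By (10), the conditional mean of $Z_0$, given the marked state after this move, is therefore

$$
\sum_{c'\in\mathcal B(c)}u'_{c'}\big(1-\rho_j(c,c')\big), \tag{15}
$$

where $u'$ denotes the new weights.

**Lemma 8.** Almost surely, $\rho_1=\rho_2=\rho_3=\rho_4$ for every pair of particles.

*Proof.* Fix indices $j_1,j_2$ and $\delta>0$, and take

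$$
\mathcal B(c)=\{c'\ne c:\rho_{j_1}(c,c')-\rho_{j_2}(c,c')\ge2\delta\}.
$$

Each member satisfies $\rho_{j_1}\ge\delta$ or $\rho_{j_2}\le-\delta$, so $Z<\infty$ by Lemma 7. Restrict $\mathsf m$ to the invariant set $\{Z>0\}$. Under this restriction, $\log u_c$ has a constant density $\lambda'$. Suppose that $\lambda'>0$.

The function

$$
h(p)=p\,\frac{\mathrm d}{\mathrm dp}\log Z(p)=1-\frac{Z_0}{Z(p)}
$$

is concave, because $Z(p)$ is positive and affine. It is also bounded and Lipschitz on $[p_1,p_4]$, with deterministic bounds.

Integrate $h$ over $X$ and over $\{0\le\log u_c\le L\}$, and divide by $\lambda'L$. Along a subsequence $L\to\infty$, these averages converge uniformly to a concave function $\bar h$. By (15), the average at $p_j$ equals the average of $\sum_{c'\in\mathcal B(c)}u_{c'}\rho_j(c,c')/Z$ over the window translated by $\xi_j$. Translating the window changes an average by $O(1/L)$. Hence

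$$
\bar h(p_{j_1})-\bar h(p_{j_2})\ge2\delta . \tag{16}
$$

We next show that $\bar h$ is constant. Let $v_j(\ell)$ be the conditional mean of the bounded variable $\log Z(p_j)-\log Z(p_1)$, given $\log u_c=\ell$. We claim that

$$
\int_0^{\xi_k}v_j(\ell+s)\,\mathrm ds=\int_0^{\xi_j}v_k(\ell+s)\,\mathrm ds . \tag{17}
$$

To see this, first truncate $\log Z$ to $[-R,R]$, and let $F_R(\ell)$ be the conditional mean of the truncation. By (10), the truncated version of $v_j(\ell)$ is $F_R(\ell+\xi_j)-F_R(\ell)$ almost everywhere. For functions of this form, (17) is an identity. The truncated increments are bounded by $\beta$, so dominated convergence gives (17) as $R\to\infty$.

Average (17) over $0\le\ell\le L$, and use $\log Z(p_j)-\log Z(p_1)=\int_{p_1}^{p_j}h(p)\,\mathrm dp/p$. In the limit, the number $\xi_j^{-1}\int_{p_1}^{p_j}\bar h(p)\,\mathrm dp/p$ has the same value $h_0$ for $j=2,3,4$. Equivalently,

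$$
\int_{p_j}^{p_{j+1}}\big(\bar h(p)-h_0\big)\frac{\mathrm dp}p=0,\qquad j=1,2,3. \tag{18}
$$

Thus $\bar h-h_0$ has a zero inside each of the three intervals. A concave function with three distinct zeros is nowhere positive. By (18), it vanishes identically.

This contradicts (16), so $\lambda'=0$. Taking all $j_1,j_2$ and rational $\delta>0$ completes the proof. ∎

Denote the common correlation by $\rho(c,c')$.

**Lemma 9.** Almost surely, $\rho(c,c')\in\{0,1\}$ for every pair of particles.

*Proof.* Take $\mathcal B(c)=\{c'\ne c:s\rho(c,c')\ge\delta\}$, with $s=\pm1$ and $\delta>0$. For $a\in\{0,1\}$, put

$$
\Psi_a(p)=\iint Z_0\exp\big(-Z(p)-a\,u_cp/p_1\big)\,\mu_{y_1}(\mathrm dX\mid X_c=1)\,\mathrm d\mathsf m .
$$

By (10), (15), and Lemma 8,

$$
\Psi_a(p_j)=\int\sum_{c'\in\mathcal B(c)}u_{c'}\big(1-\rho(c,c')\big)e^{-Z-au_c}\,\mathrm d\mathsf m . \tag{19}
$$

This value is independent of $j$, and it is finite by Lemma 7.

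The integrand defining $\Psi_a$ is convex in $p$. It is strictly convex whenever $Z_0>0$ and $Z_1-Z_0+au_c/p_1\ne0$. Since $\Psi_a$ has the same finite value at three points, this event has measure zero for each $a$.

The expression $Z_1-Z_0+au_c/p_1$ cannot vanish for both $a=0$ and $a=1$. Thus $Z_0=0$ almost everywhere. Now (19) shows that every member of $\mathcal B(c)$ has $\rho(c,c')=1$. Let $s$ and $\delta$ vary. ∎

### D. Joint Independence

**Lemma 10.** Almost surely, for any pairwise uncorrelated particles $c_1,\dots,c_m$, the variables $X_{c_1},\dots,X_{c_m}$ are independent under $\mu_{y_1}$.

*Proof.* Otherwise, take the smallest $m\ge3$ for which a counterexample exists with positive probability. All its proper subfamilies are independent. Since the variables are binary,

$$
\chi=\int\prod_{j=1}^m(X_{c_j}-p_1)\,\mathrm d\mu_{y_1}\ne0 .
$$

Write $\psi(x)=\pi_{y_2}(x)/\pi_{y_1}(x)=1+\alpha(x-p_1)$, where $\alpha>0$. Then

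$$
\int\prod_{j=2}^m\psi(X_{c_j})\,\mu_{y_1}(\mathrm dX\mid X_{c_1}=x)
=1+\alpha^{m-1}\chi\,\frac{x-p_1}{p_1(1-p_1)} . \tag{20}
$$

This is less than one for one value of $x$. We can therefore fix $x$, $\vartheta<1$, and $R$ so that the following set $\mathcal A$ has positive $\mathsf m$-measure. It consists of the marked states $(\omega,c_1)$ with $|\log u_{c_1}|\le R$ for which there are particles $c_2,\dots,c_m$ that are uncorrelated with $c_1$, have weights at least $1/R$, and make the left side of (20) at most $\vartheta$.

Apply $k$ moves $(x,y_2,y_1)$, followed by $k$ moves $(x,y_1,y_2)$. This operation preserves the finite measure obtained by restricting $\mathsf m$ to $\{|\log u_{c_1}|\le R\}$.

Fix a starting state satisfying (12) for some constant. A particle can witness $\mathcal A$ at the end only if it is uncorrelated with $c_1$ and has initial weight at least $e^{-2\beta k}/R$. These candidates have total initial weight $O(k^3)$. By (13), their expected total weight is unchanged by the first $k$ moves. It is then at most $k^4$ with probability $1-O(1/k)$.

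On this event, consider all tuples of candidates for which the left side of (20) is at most $\vartheta$. After the last $k$ moves, the sum of their products of weights has mean at most $k^{4(m-1)}\vartheta^k$. The probability of ending in $\mathcal A$ is thus at most

$$
O(1/k)+R^{m-1}k^{4(m-1)}\vartheta^k\longrightarrow0 .
$$

Invariance and dominated convergence give $\mathsf m(\mathcal A)=0$, a contradiction. ∎

### E. Proof of Lemma 3

The relation $\rho(c,c')=1$ means that $X_c=X_{c'}$ almost surely under $\mu_{y_1}$. It partitions the particles into classes. By Lemmas 9 and 10, different classes have independent symbols.

Draw $k$ independent vectors from $\mu_{y_1}$, and apply the corresponding maps $\omega\mapsto\omega^{X,y_1,y_2}$. By (9), the law of the state is unchanged. Each class is multiplied by its own independent copy of a product of $k$ i.i.d. factors. These factors are positive and nonconstant with mean one, so the product tends to zero in probability.

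Fix $v>0$. Given $\omega$, let $q_{\mathcal C}$ be the probability that class $\mathcal C$ ends with a weight larger than $v$. The initial weights are bounded, so $\sup_{\mathcal C}q_{\mathcal C}\to0$ almost surely as $k\to\infty$. Also, (11) gives $\mathbb E\sum_{\mathcal C}q_{\mathcal C}\le\lambda/v$. For $\delta\in(0,1)$, Jensen's inequality yields

$$
\mathbb P\{N(v)=0\}=\mathbb E\prod_{\mathcal C}(1-q_{\mathcal C})
\ge\exp\Big(-\frac{\lambda}{(1-\delta)v}\Big)-\mathbb P\Big\{\sup_{\mathcal C}q_{\mathcal C}>\delta\Big\}.
$$

Letting $k\to\infty$ and then $\delta\to0$, we obtain

$$
\mathbb P\{N(v)=0\}\ge e^{-\lambda/v}. \tag{21}
$$

Since $(N-1)_+=N-1+\mathbf 1\{N=0\}$, equations (7), (11), and (21) give

$$
\mathbb E\Delta\ge H(\lambda):=\int_0^1e^{-\lambda/v}\,\mathrm dv+\int_1^\infty\Big(\frac\lambda v-1+e^{-\lambda/v}\Big)\mathrm dv .
$$

We have $H(0)=1$ and

$$
H'(\lambda)=\int_0^\lambda\frac{1-e^{-s}}s\,\mathrm ds-\int_\lambda^\infty\frac{e^{-s}}s\,\mathrm ds=\log\lambda+\gamma .
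$$

Therefore $H(\lambda)=1+\lambda\log\lambda-(1-\gamma)\lambda$. Its minimum is $1-e^{-\gamma}$, attained at $\lambda=e^{-\gamma}$. Part 3 of Lemma 6 completes the proof. ∎

## VI. Higher-Order Asymptotics of the Two Bounds

### A. Moderate Deviations

Let $(X_i,Y_i)$, $1\le i\le n$, be independent, each having one of a fixed finite number of laws. These laws and their relative frequencies may depend on $n$, but are assumed to converge. Put

$$
J=\sum_is_n(X_i,Y_i),\qquad G^\circ=n^{-1/2}\sum_i\big(g(Y_i)-\mathbb Eg(Y_i)\big),
$$

where the functions $s_n$ converge to a real-valued function $s_\infty$. Let $\sigma^2$ and $c_3$ be the variance and third cumulant of $J$, and assume that $\sigma^2/n$ has a positive limit.

Call the array *nonlattice* if the differences of values of $s_\infty$, taken within the supports of the limiting laws of positive frequency, generate a dense subgroup of $\mathbb R$. The next lemma collects classical estimates in the form we need.

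**Lemma 11.** Let $z=O(\sqrt{\log n})$, and put

$$
q=\mathbb EJ+\sigma z+\frac{c_3}{6\sigma^2}(z^2-1),\qquad f_z=\frac{\varphi(z)}\sigma,\qquad
G'=G^\circ-z\,\frac{\operatorname{Cov}(G^\circ,J)}\sigma .
$$

Let $a=q+O(\log^2n)$.

1. For every fixed $s$,
$$
\limsup_n\left|\frac{\mathbb P\{J\le q+s\}-\Phi(z)}{f_z}-s\right|\le c_0 .
$$
The constant $c_0$ depends only on the limiting array, and it is zero in the nonlattice case.
2. For every fixed $R$, $\mathbb E[e^{R\|G'\|};\,a\le J\le a+1]=O(f_z)$.
3. In the nonlattice case, for bounded continuous $F$ and a bounded interval $I$,
$$
f_z^{-1}\,\mathbb E[F(J-a,G');\,J-a\in I]\to\int_I\mathbb EF(s,G_0)\,\mathrm ds .
$$
Here $G_0$ is centered Gaussian, and its covariance is the limit of $\operatorname{Cov}(G^\circ)-\operatorname{Cov}(G^\circ,J)\operatorname{Cov}(G^\circ,J)^\top/\sigma^2$.

*Proof.* See Appendix B. ∎

From now on, set

$$
w=-b-d_\perp,\qquad Q_n=Q\Big(1+\frac{tw}{\sqrt n}\Big),
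$$

$$
J=\sum_i\log\frac{W(Y_i|X_i)}{Q_n(Y_i)},\qquad G=\frac1{\sqrt n}\sum_ig(Y_i)-tw,
$$

and

$$
a^*=nC-\sqrt{nV}\,t+\frac{V_3}{6V}(t^2-1)+\frac{t^2}2\big(\|b-d_\parallel\|^2-\eta\big).
$$

By (3) and (4),

$$
\Lambda_n=a^*-\log f-\kappa . \tag{22}
$$

**Lemma 12.** Let $Y^n$ be the channel output, and let $q$ be as in Lemma 11 with $z=-t$.

1. Suppose that the input is deterministic, its type $P+k/\sqrt n$ tends to $P$, and $j$ of its letters lie outside $\mathcal X^*$. For a constant $c_1>0$,
$$
q\le a^*-c_1j+O\Big(\frac{(1+|t|)(1+t^2+\|\bar k\|^2)}{\sqrt n}\Big). \tag{23}
$$
2. Suppose that the input is i.i.d. with law $P+k/\sqrt n$ on $\mathcal X^*$, where $\|k\|=O(\sqrt{\log n})$. Then $q=a^*+o(1)$.

*Proof.* First take a deterministic input with $j=0$. Since $D(W_x\|Q)=C$ on $\mathcal X^*$, Taylor expansion gives

$$
\begin{aligned}
\mathbb EJ&=nC-t\langle\bar k,w\rangle+\tfrac12t^2\|w\|^2+O\big((|t|^3+t^2\|k\|)/\sqrt n\big),\\
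\sigma&=\sqrt{nV}+\langle\bar k,b\rangle-t\langle d,w\rangle+O\big((t^2+\|k\|^2)/\sqrt n\big),\\
c_3/\sigma^2&=V_3/V+O\big((|t|+\|k\|)/\sqrt n\big).
\end{aligned}
$$

The term of $q$ that is linear in $k$ is $-t\langle\bar k,w+b\rangle=0$. Also,

$$
\tfrac12\|w\|^2+\langle d,w\rangle=\tfrac12\big(\|b-d_\parallel\|^2-\eta\big).
$$

Linear independence gives $\|k\|=O(\|\bar k\|)$. Thus $q$ equals $a^*$ up to the error in (23).

If $j>0$, replace the exceptional letters by a fixed letter of $\mathcal X^*$. This raises $\mathbb EJ$ by at least a positive constant times $j$, and changes the other terms of $q$ by $o(j)$. The new type deviation has squared norm $O(\|\bar k\|^2+j)$. This proves (23).

For an i.i.d. input, the mean has the same expansion. The variance changes by $O(t^2)$, and $c_3/\sigma^2$ changes by $O(|t|/\sqrt n)$. Both changes contribute $o(1)$ to $q$. ∎

### B. Proof of Lemma 4

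For small $\alpha>0$, large $R$, and a constant $\theta$, define

$$
\phi(h)=\log\big(\min\{e^{\phi_0(h)},R\}+\alpha e^{\alpha\|h\|^2}\big),\qquad
\tau_n=e^{a^*+\theta+\phi(G)}\,Q_n^n .
$$

Then $\phi(h)\ge\log\alpha+\alpha\|h\|^2$, and

$$
A_{\tau_n}(x)=\mathbb E\big[\min\{1,e^{a^*+\theta+\phi(G)-J}\}\,\big|\,X^n=x\big]. \tag{24}
$$

Under $Q_n^n$, the vector $G$ converges to $\mathcal N(0,I)$ and has uniformly sub-Gaussian tails. For small enough $\alpha$, the variables $e^{\phi(G)}$ are therefore uniformly integrable, and

$$
T_n\le(1+\delta)e^{a^*+\theta} \tag{25}
$$

for large $n$. The vector $G$ is also tight under $\mathsf Q_n$. Changing finitely many outputs changes it by $O(n^{-1/2})$. Since $\phi$ is continuous and $Q_n\to Q$, the sequence $\tau_n$ is admissible.

For deterministic inputs whose types tend to $P$, the vector $G_0$ in Lemma 11 has covariance $I-dd^\top-\Gamma$, where $\Gamma=\operatorname{Cov}(\mathbb E[g(Y)|X])$ under $P\times W$. The range of $\Gamma$ lies in $\mathcal L$. Lemma 1 thus gives $\mathbb E\phi_0(h+G_0)=\kappa$ for every $h\in\mathcal L$. We can choose $R$ so that

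$$
\inf_{h\in\mathcal L}\mathbb E\phi(h+G_0)\ge\kappa-\delta/2 . \tag{26}
$$

Indeed, the quadratic lower bound on $\phi$ handles large $h$, and $\phi\ge\min\{\phi_0,\log R\}$ handles bounded $h$.

Take any sequence of inputs, with $k$ and $j$ as in Lemma 12, and put $D_n=(A_{\tau_n}(x)-\varepsilon)/f$. After passing to a subsequence, one of the following cases holds.

*Case 1: the type tends to some $P'\ne P$.* If $P'$ has mass outside $\mathcal X^*$, then $\mathbb EJ\le nC-\Omega(n)$. Otherwise $P'W\ne Q$, and $\phi(G)=\Omega(n)$ except with exponentially small probability. In both situations, Hoeffding's inequality gives $A_{\tau_n}(x)\ge1-e^{-\Omega(n)}$. Hence $D_n\to\infty$.

*Case 2: the type tends to $P$, and $\|\bar k\|\ge\log n$ or $j\to\infty$.* Suppose first that $\|\bar k\|\ge\log n$. Since $\mathbb EG=\bar k-tw$, we have $\|G\|\ge\|\bar k\|/2$ except with probability $e^{-\Omega(\log^2n)}=o(f)$. On this event, (23) shows that $a^*+\theta+\phi(G)-q$ is bounded below by a sequence tending to infinity. If instead $\|\bar k\|<\log n$ and $j\to\infty$, the same conclusion follows from (23) and $\phi\ge\log\alpha$. Part 1 of Lemma 11 gives $D_n\to\infty$.

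*Case 3: the type tends to $P$, $\|\bar k\|<\log n$, and $j$ is bounded.* Here $q\le a^*+o(1)$. For any regular channel, part 1 of Lemma 11 gives

$$
\liminf_nD_n\ge\theta+\log\alpha-c_0 .
$$

A sufficiently large $\theta$ proves the first assertion of Lemma 4.

For a nonlattice channel, take $\theta=-\kappa$. In this case $\operatorname{Cov}(G^\circ,J)/\sigma=d+O(\log n/\sqrt n)$, so

$$
G=G'+h_n+o(1),\qquad h_n=\bar k-t(w+d).
$$

Since $w+d=d_\parallel-b\in\mathcal L$ and $j$ is bounded, the distance from $h_n$ to $\mathcal L$ tends to zero.

Suppose that $h_n\to h$. Split (24) at $q-L$ and $q+L$, where $L>\kappa-\log\alpha$. Parts 1 and 3 of Lemma 11 give

$$
\liminf_nD_n\ge-L+\mathbb E\int_{-L}^L\min\{1,e^{\phi(h+G_0)-\kappa-s}\}\,\mathrm ds .
$$

As $L\to\infty$, the right side increases to $1+\mathbb E\phi(h+G_0)-\kappa$. This is at least $1-\delta/2$ by (26). If $\|h_n\|\to\infty$, the same split gives $\liminf_nD_n\ge L$ for every large $L$.

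Thus $\min_xA_{\tau_n}(x)\ge\varepsilon+(1-\delta)f$ for large $n$. Equations (22) and (25) give the required bound on $T_n$. ∎

### C. Proof of Lemma 5

Let $\zeta$ be a finitely supported real random variable. Put

$$
m_\zeta=\frac{\zeta\,d_\parallel}{\sqrt{1-\eta_\perp}},\qquad
\bar k_\zeta=t(w+d)+m_\zeta\in\mathcal L,\qquad P^\zeta=P+\frac{k_\zeta}{\sqrt n},
$$

where $k_\zeta$ is supported on $\mathcal X^*$. Generate the codewords independently. For each codeword, draw a new copy of $\zeta$ and then draw its letters i.i.d. from $P^\zeta$.

Let $\mathsf p(y,a)$ be the probability that one random codeword has $J\ge a$ at a fixed output $y\in\mathcal Y^n$. Counting ties as errors, the mean error probability is at most

$$
\mathbb E\big[1-(1-\mathsf p(Y^n,J))^{M-1}\big]. \tag{27}
$$

*Step 1: the probability that a competitor wins.* We evaluate $\mathsf p(y,a)$ uniformly for $\|G\|\le R_0\sqrt{\log n}$ and $|a-a^*|\le\log^2n$, where $R_0$ is any constant. Fix the competitor's $\zeta$, and write $Q^\zeta=P^\zeta W$. By Bayes' formula, its conditional probability of reaching $a$ is

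$$
\frac{(Q^\zeta)^n(y)}{Q_n^n(y)}\ \mathbb E_\zeta\big[e^{-J}\mathbf 1\{J\ge a\}\,\big|\,Y^n=y\big], \tag{28}
$$

where $\mathbb E_\zeta$ refers to $(P^\zeta\times W)^n$. Taylor expansion shows that the logarithm of the first factor is

$$
\langle G,td+m_\zeta\rangle-\tfrac12\|td+m_\zeta\|^2+o(1). \tag{29}
$$

Given $y$, the letters in (28) are independent. The mutual information under $P^\zeta$ is $C+O(\log n/n)$, and the type of $y$ differs from $Q^\zeta$ by $Q\,(G-td-m_\zeta)/\sqrt n$. The conditional mean and variance of $J$ are therefore

$$
nC+\sqrt{nV}\,\langle G-td-m_\zeta,d\rangle+O(\log n)
\qquad\text{and}\qquad nV(1-\eta)+O(\sqrt{n\log n}).
$$

The standardized value of $a$ is

$$
z=-t\sqrt{1-\eta}-\frac{\langle G-m_\zeta,d\rangle}{\sqrt{1-\eta}}+O\Big(\frac{\log^2n}{\sqrt n}\Big).
$$

Apply parts 2 and 3 of Lemma 11 on unit intervals up to $a+\log^2n$, and bound the rest by $e^{-a-\log^2n}$. In the nonlattice case, the expectation in (28) is

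$$
(1+o(1))\,e^{-a}\frac{\varphi(z)}{\sqrt{nV(1-\eta)}} .
$$

When we combine this with (29), the terms linear in $t$ cancel. Averaging over $\zeta$ gives

$$
\mathsf p(y,a)=(1+o(1))\,f\,e^{-a+\phi_1(G)},\qquad
\phi_1=\log\mathbb E\Big[\frac{\mathrm d\mathcal N(m_\zeta,I-dd^\top)}{\mathrm d\mathcal N(0,I)}\Big]. \tag{30}
$$

Here the last expectation is over $\zeta$. Note that $\phi_1(h)\le R_1(1+\|h\|)$ for a constant $R_1$. Without the nonlattice assumption, part 2 of Lemma 11 gives (30) as an upper bound, with $O(1)$ in place of $1+o(1)$.

*Step 2: averaging over the transmitted codeword.* Take $M=\lceil e^{a^*+\theta}/f\rceil$, and condition on the transmitted codeword's $\zeta$. Lemma 12 gives $q=a^*+o(1)$. Moreover, $G=G'+m_\zeta+o(1)$, and now $G_0\sim\mathcal N(0,I-dd^\top)$.

For large $R_0$, Hoeffding's inequality gives $\mathbb P\{\|G\|>R_0\sqrt{\log n}\}=o(f)$. Off that event, (30) and monotonicity in $a$ show that $\{J>a^*+\log^2n\}$ contributes $o(f)$ to (27).

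Bound the integrand in (27) by one when $J\le a^*-L$. In the remaining region, it is $O(e^{\theta+R_1\|G\|-(J-a^*)})$. Part 2 of Lemma 11 makes the contributions of the unit intervals summable. For a regular channel, (27) is consequently at most

$$
\varepsilon+f\big(-L+c_0+O(e^{\theta+L})+o(1)\big).
$$

Choosing $L$ large and then $\theta$ sufficiently negative proves the first assertion.

For a nonlattice channel, we may also apply part 3 of Lemma 11 on each unit interval. Put $G_1=m_\zeta+G_0$, with $\zeta$ and $G_0$ independent. Then (27) is at most

$$
\varepsilon+f\Big(-L+\mathbb E\int_{-L}^\infty\big[1-\exp(-e^{\theta+\phi_1(G_1)-s})\big]\,\mathrm ds+o(1)\Big).
$$

The standard Gumbel distribution has mean $\gamma$. As $L\to\infty$, the expression in parentheses, apart from the $o(1)$, therefore decreases to

$$
\theta+\gamma+\mathbb E\phi_1(G_1). \tag{31}
$$

*Step 3: choosing $\zeta$.* The number $\mathbb E\phi_1(G_1)$ is the relative entropy of the law of $G_1$ with respect to $\mathcal N(0,I)$. It equals $\frac12\mathbb E\|G_1\|^2-I(\zeta;G_1)$ plus a constant that does not depend on the law of $\zeta$.

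Let $\zeta$ run through finite quantizations converging in $L^2$ to a standard normal variable. Then $G_1$ converges to $\mathcal N(0,\Sigma)$. Lower semicontinuity of mutual information and Lemma 1 give $\limsup\mathbb E\phi_1(G_1)\le\kappa$.

For any $\theta<-\kappa-\gamma$, we can thus make (31) negative. Some code of size $M$ then has error probability at most $\varepsilon$ for all large $n$. Equation (22) completes the proof. ∎

## VII. Concluding Remarks and Future Works

We determined $M^*(n,\varepsilon)$ up to a factor $1+o(1)$ for almost every binary-input DMC with at least four outputs. On these channels, codes with independent codewords are optimal through the constant term. For general regular DMCs, we found the skewness and, in the nonlattice case, reduced the uncertainty in $\log M^*$ to $\gamma$ nats.

The fourth output level is used only in (18). A nonconstant concave function can have equal averages on two intervals, so the argument fails with three levels. With two levels, as on the binary symmetric channel, the convexity argument of Lemma 9 fails as well. We have not determined the constant term in these cases, for lattice channels, or for nonbinary inputs. We conjecture that (6) holds for every regular nonlattice DMC.

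## Appendix A. Proof of Lemma 6

Pass to a subsequence along which $\mathbb E_{\mathsf Q_n}\Delta$ tends to its finite lower limit. Draw $Y^n$ from $\mathsf Q_n$, and apply an independent uniform permutation to the coordinates of the code. This does not change the law of $\Delta$. The columns $(Y_i,x_{1,i},\dots,x_{M,i})$ are now exchangeable, and the weights are symmetric functions of them. By (8) and exchangeability, the type of $Y^n$ tends to $Q$ in probability.

*Joint types.* Fix $v,\delta>0$. Call $(x,y)$ bad if the type of $y$ is within $\delta'$ of $Q$ but the joint type is not within $\delta$ of $P\times W$. The two rows of $W$ are linearly independent. For small $\delta'$, the joint type of a bad pair therefore differs by a fixed amount from its mean under $W^n(\cdot|x)$. Hoeffding's inequality gives

$$
\mathbb E\,\#\{m:u_m>v,\ (x_m,Y^n)\text{ bad}\}
\le\frac{M_n}{vT_n}\max_xW^n(\text{bad}\mid x)\le e^{-\Omega(n)}. \tag{32}
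$$

Thus, with probability tending to one, every codeword of weight above $v$ has joint type close to $P\times W$.

*Tightness.* Since $N(2)\le1+\Delta$, the means of $N(2)$ are bounded. Fix $v>0$, and choose $k$ with $v(p_2/p_1)^k>4$. Condition on the unordered collection of columns. By (32), outside an event of vanishing probability, each codeword of weight above $v$ satisfies

$$
(x_{m,i},Y_i)=(1,y_1)\quad\text{for all }i\le k
$$

with conditional probability at least a constant $a_k>0$. With conditional probability at least $a_k/2$, a fraction at least $a_k/2$ of these codewords do so.

Replace the first $k$ outputs by $y_2$. By (8), these codewords then have weights above $2$, except on an event of vanishing probability. Also by (8), any event has probability for the modified output at most $Q(y_2)^{-k}$ times its original probability, plus $o(1)$. Hence

$$
\frac{a_k}2\,\mathbb P\{N(v)\ge L\}\le Q(y_2)^{-k}\,\mathbb P\{N(2)\ge a_kL/2\}+o(1).
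$$

So $N(v)$ is tight for every $v>0$.

*The limit.* Pad all words to infinite sequences, and form the point measure

$$
\Xi_n=\sum_m\delta_{(u_m,x_m)}\quad\text{on}\quad(0,\infty]\times\{0,1\}^{\mathbb N}.
$$

Its mass on each compact set is tight. Along a subsequence, $(Y^n,\Xi_n)$ therefore converges in law to some $(Y,\Xi)$, with the vague topology on point measures [17, Ch. 4]. The limit is invariant under finite permutations of coordinates, and $Y$ is i.i.d. with law $Q$.

Consider the continuous map that changes $Y_1$ from $y$ to $y'$ and multiplies the weight of each word $x$ by $\pi_{y'}(x_1)/\pi_y(x_1)$. By (8), the conditional laws of $Y_2^n$ given $Y_1=y$ and given $Y_1=y'$ are asymptotically equal in total variation. The actual change of weights agrees with this map up to a common factor tending to one in probability. The map therefore sends the limit law conditioned on $Y_1=y$ to the limit law conditioned on $Y_1=y'$.

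List the atoms of $\Xi$, with multiplicity, in decreasing order of weight, breaking ties at random. The resulting columns are exchangeable jointly with the weights. By de Finetti's theorem, they are conditionally i.i.d. given the weights and a directing measure $\mu$. The $Y$-marginal of $\mu$ is $Q$. Let $\mu_y$ be its conditional law given $Y=y$. Changing one column does not change limiting frequencies, so the preceding paragraph proves (9).

*Marginals.* Let $\hat P_{c,k}$ be the joint type of particle $c$ and $Y$ on the first $k$ coordinates. For continuous $F\ge0$ with compact support in $(0,\infty]$, consider the bounded continuous functional

$$
\frac{\sum_cF(u_c)\|\hat P_{c,k}-P\times W\|_2^2}{1+\sum_cF(u_c)} .
$$

By (32) and sampling without replacement, its expectation in the limit is at most $1/k$. Letting $k\to\infty$ proves part 1.

*Finite weights and the bound on $\Delta$.* Realize the convergence almost surely by Skorokhod's theorem. Then $N(v)$ converges for almost every $v$, and Fatou's lemma proves part 3. In particular, the number $N_\infty$ of infinite weights has finite mean. Apply (9) to the number of particles with infinite weight and $X_c=1$. This gives $p_1\mathbb EN_\infty=p_2\mathbb EN_\infty$, so $N_\infty=0$ almost surely. ∎

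## Appendix B. Proof of Lemma 11

We use Cramér's exponential change of measure. Write $\tilde O(1/n)$ for a term bounded by a power of $\log n$ divided by $n$. Put $z'=(a-\mathbb EJ)/\sigma$ and $\epsilon_3=c_3/\sigma^3$. Then $z'-z=O(\log^2n/\sqrt n)$, so $\varphi(z')\sim\varphi(z)$.

Tilt the law by $e^{\theta J}$, choosing $\theta$ so that the new mean of $J$ is $a$. Denote the new expectation and variance by $\tilde{\mathbb E}$ and $\tilde\sigma^2$. Expanding the cumulant generating function gives

$$
\theta\tilde\sigma=z'+\tilde O(1/n),\qquad
K:=\theta a-\log\mathbb Ee^{\theta J}=\frac{z'^2}2-\frac{\epsilon_3z'^3}6+\tilde O(1/n).
$$

It also gives $\tilde{\mathbb E}G'=o(1)$. For every random variable $F\ge0$,

$$
\mathbb EF=e^{-K}\,\tilde{\mathbb E}[e^{-\theta(J-a)}F]. \tag{33}
$$

Since $\theta\to0$, the tilted array has the same limit as the original one. Its characteristic function satisfies $|\tilde{\mathbb E}e^{isJ}|\le e^{-cns^2}$ near zero. In the nonlattice case, it is also exponentially small, uniformly on compact subsets of $\mathbb R\setminus\{0\}$.

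*Part 1.* These are the estimates used in the proof of Esseen's expansion [18, Sec. XVI.4]. Under the tilted law, the distribution function of $(J-a)/\tilde\sigma$ is therefore

$$
\Phi(x)+\frac{\epsilon_3}6(1-x^2)\varphi(x)+o(n^{-1/2}),
$$

uniformly in $x$. Without the nonlattice assumption, the Berry–Esseen theorem gives the same formula with error $O(n^{-1/2})$.

Suppose that $z'\le0$, and insert this expansion into (33) with $F=\mathbf 1\{J\le a\}$. Integration by parts bounds the contribution of the error by $o(f_z)$ or $O(f_z)$, respectively. For $v=\theta\tilde\sigma$, the main term is

$$
e^{-K+v^2/2}\Big[\Phi(v)\Big(1-\frac{\epsilon_3v^3}6\Big)+\frac{\epsilon_3}6(1-v^2)\varphi(v)\Big]
=\Phi(z')+\frac{\epsilon_3}6(1-z'^2)\varphi(z')+o(f_z).
$$

For $z'>0$, applying the argument to the upper tail gives the same expression. Take $a=q+s$ and expand $\Phi(z')$ at $z$. The terms containing $c_3$ cancel, proving part 1.

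*Part 2.* Bound $e^{R\|G'\|}$ by a finite sum of terms $e^{\langle h,G'\rangle}$ with fixed vectors $h$. Each has bounded tilted expectation by Hoeffding's lemma. After a further tilt by this term, the summands remain independent and bounded, with total variance of order $n$. The Berry–Esseen theorem bounds the probability of a unit interval by $O(n^{-1/2})$. Now apply (33).

*Part 3.* Let $H$ be integrable and continuous, with compactly supported Fourier transform. Fourier inversion and the characteristic function bounds, which persist after inserting the factor $e^{i\langle h,G'\rangle}$, give

$$
\sqrt{2\pi}\,\tilde\sigma\ \tilde{\mathbb E}\big[H(J-a)e^{i\langle h,G'\rangle}\big]
\longrightarrow\mathbb Ee^{i\langle h,G_0\rangle}\int H(s)\,\mathrm ds .
$$

Choose a strictly positive such $H$, and apply this formula also to its modulations $H(s)e^{ivs}$. By Lévy's continuity theorem, the laws of $(J-a,G')$, weighted by $\sqrt{2\pi}\,\tilde\sigma H(J-a)$, converge weakly to $H(s)\,\mathrm ds$ times the law of $G_0$. Divide by $H$ on $I$ and apply (33). ∎
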